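\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\flt}{\mathrm{Flt}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{Local Maxima of the Lattice Width Need Not Be Lattice Reduced}
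\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codenotti and Freyer proved that a simplex which locally maximizes the lattice width among hollow simplices is lattice reduced, and they asked whether this remains true for arbitrary convex bodies. We show that it fails in every dimension $d\geq 23$. Using the shadow of the shorter Leech lattice, we construct hollow polytopes $L\subsetneq K$ such that every convex body between them is a local maximum of the lattice width among all hollow convex bodies. In particular, a local maximum need not be reduced, inclusion-maximal, or a polytope. In the positive direction, we extend the theorem of Codenotti and Freyer to polytopes with $d+2$ vertices and to all planar convex bodies. We also turn their logarithmic bounds on the number of independent width (diameter) directions of a lattice reduced (complete) body into exact ones.
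\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 52C07, 52B11, 11H06, 05B30. \\
\noindent {\bf Keywords:} \textit{Lattice width, flatness constant, reduced bodies, shorter Leech lattice}.

\section{Introduction}
\label{sec:intro}

Let $\Lambda\subset\RR^d$ be a $d$-dimensional lattice with dual lattice $\Lambda^\star$, and let $C\subset\RR^d$ be a \emph{convex body}, that is, a compact convex set with interior points. The \emph{lattice width} of $C$ is
\[
\wdt_\Lambda(C)=\min_{y\in\Lambda^\star\setminus\{0\}}\wdt(C;y),\qquad\text{where}\quad \wdt(C;y)=\max_{a,b\in C}y\cdot(a-b),
\]
and the vectors $y$ attaining the minimum are the \emph{width directions} of $C$. The body $C$ is \emph{hollow} if $\inter C\cap\Lambda=\emptyset$. By Khinchine's flatness theorem \cite{khinchine}, the supremum $\flt(d)$ of the lattice widths of hollow convex bodies in $\RR^d$ is finite. It is called the \emph{flatness constant}, and a hollow body of this width is a \emph{realizer}.

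The flatness constant is at least $2d-o(d)$ \cite{msw}, and a linear upper bound appears in the recent preprint \cite{linear}. Exact values are scarce. Hurkens \cite{hurkens} found $\flt(2)=1+2/\sqrt3$, and Liu \cite{liu} recently proved $\flt(3)=2+\sqrt2$, as conjectured by Codenotti and Santos \cite{cs}. Candidates for realizers have been tested by showing that they are \emph{local} maxima of the width with respect to the Hausdorff distance. This was done by Averkov, Codenotti, Macchia and Santos \cite{acms} for $d=3$, and by Mayrhofer, Schade and Weltge \cite{msw} for $d=4,5$.

There are two ways of normalizing a realizer. Following Lov\'asz \cite{lovasz}, one can enlarge it until it is \emph{inclusion-maximal hollow}. Following Codenotti and Freyer \cite{cf}, one can shrink it until it has the following property.

\begin{definition}
A convex body $C$ is \emph{lattice reduced} if $\wdt_\Lambda(C')<\wdt_\Lambda(C)$ for every convex body $C'\subsetneq C$.
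\end{definition}

Both normalizations also appear in the study of flatness constants for bodies with interior lattice points \cite{acfh}. One would like to impose them at the same time, and for simplices this is possible: by \cite[Theorem 1.2]{cf}, every local maximum of the lattice width on the class of hollow simplices is lattice reduced. Codenotti and Freyer raise the problem of extending this theorem to all convex bodies \cite[Section 4.1]{cf}. Such an extension would confine the search for $\flt(d)$ to polytopes that are both reduced and inclusion-maximal hollow. Our main result solves the problem in the negative.

\begin{theorem}
\label{thm:main}
Let $\Lambda\subset\RR^d$ be a $d$-dimensional lattice, where $d\geq23$, and let $m$ be an integer with $1\leq m\leq d/23$. There are centrally symmetric hollow polytopes $L\subsetneq K$, both of lattice width $d-\tfrac{46}{5}m$, with the following properties.
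\begin{enumerate}
\item $L$ is lattice reduced, and $K$ is inclusion-maximal hollow with $2^d$ facets.
\item Every hollow convex body that contains $L$ has the same lattice width as $L$ and is a local maximum of $\wdt_\Lambda$ on the class of all hollow convex bodies.
\end{enumerate}
\end{theorem}

Thus $K$ is a local maximum that is inclusion-maximal but not reduced, and $L$ is one that is reduced but not inclusion-maximal. The convex hull of $L$ and a small ball in $K\setminus L$ is a local maximum that is not even a polytope.

For $d=23$, the lattice in our construction is the shorter Leech lattice, and $L$ is homothetic to the polar of its Voronoi cell. As in \cite{acms}, local optimality comes from a second-order condition. Here the relevant deformations have $4600\cdot23$ parameters, but the condition can be checked by hand because the shells involved are spherical designs. The use of designs to prove local optimality goes back to Venkov's work on lattice packings \cite{venkov}, and the form of our argument is borrowed from the prestress stability of tensegrity frameworks \cite{cw}.

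On the other hand, the theorem of Codenotti and Freyer does hold beyond simplices.

\begin{theorem}
\label{thm:positive}
Let $\Lambda\subset\RR^d$ be a $d$-dimensional lattice.
\begin{enumerate}
\item For $n\leq d+2$, every local maximum of $\wdt_\Lambda$ on the class of hollow $d$-polytopes with at most $n$ vertices is lattice reduced.
\item For $d=2$, every local maximum of $\wdt_\Lambda$ on the class of all hollow convex bodies is lattice reduced.
\end{enumerate}
\end{theorem}

In particular, every realizer of $\flt(d)$ with at most $d+2$ vertices is reduced. We do not decide whether \emph{all} realizers are reduced \cite[Question 4.2]{cf}: the bodies in Theorem \ref{thm:main} have width less than $d\leq\flt(d)$. For $d=3$ the answer is positive, by \cite[Theorem 2]{liu} combined with \cite[Theorem 1.2]{cf}. Theorem \ref{thm:main} shows that a proof for all $d$ would have to use more than local optimality.

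Our last result concerns reduced bodies in general, together with their counterparts for the diameter. The \emph{lattice diameter} $\diam_\Lambda(C)$ is the largest $\lambda$ such that $\lambda v\in C-C$ for some $v\in\Lambda\setminus\{0\}$, and the vectors $v$ attaining it are the \emph{diameter directions}. The body $C$ is \emph{lattice complete} if every convex body $C'\supsetneq C$ has a larger lattice diameter. By \cite[Theorem 1.5]{cf}, the width directions of a reduced body and the diameter directions of a complete body span a space of dimension $k=\Omega(\log d)$. In both cases the proof in \cite{cf} gives $d\leq2^{k+1}-3$, while the examples reach $d=2^k-1$. We close both gaps, and the two answers turn out to be different.

\begin{theorem}
\label{thm:dimension}
Let $\Lambda\subset\RR^d$ be a $d$-dimensional lattice and let $1\leq k\leq d$.
\begin{enumerate}
\item There is a lattice reduced body whose width directions span a $k$-dimensional space if and only if $d\leq 2^{k+1}-3$.
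\item There is a lattice complete body whose diameter directions span a $k$-dimensional space if and only if $d\leq 2^{k}-1$.
\end{enumerate}
\end{theorem}

Section \ref{sec:background} lists the known results that we use. In Section \ref{sec:leech} we build the $23$-dimensional example and prove the inequality behind its stability. In Section \ref{sec:sums} we pass to higher dimensions and prove Theorem \ref{thm:main}. Theorems \ref{thm:positive} and \ref{thm:dimension} are proved in Sections \ref{sec:positive} and \ref{sec:dimension}, which are independent of the construction. From now on we mostly drop the word ``lattice'' in ``lattice width'', ``lattice reduced'' and so on.

\tableofcontents

\section{Preliminaries}
\label{sec:background}

We write $|x|$ for the Euclidean norm, $h(C;y)=\max_{x\in C}x\cdot y$ for the support function, $C^\star$ for the polar body and $I$ for the identity matrix.

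\subsection{Reduced, Complete and Hollow Bodies}

The following facts are Lemma 2.2, Propositions 3.1, 3.7 and 3.11, and Lemma 3.14 of \cite{cf}.

\begin{lemma}
\label{lemma:cf}
Let $C\subset\RR^d$ be a convex body and let $\Lambda\subset\RR^d$ be a $d$-dimensional lattice.
\begin{enumerate}
\item The width directions of any convex body sufficiently close to $C$ are among the finitely many width directions of $C$.
\item $C$ is reduced if and only if each exposed point of $C$ is the unique maximizer on $C$ of some width direction.
\item A polytope is complete if and only if each facet contains, in its relative interior, an endpoint of a segment that realizes the diameter.
\item The polar of the Voronoi cell $V_\Lambda=\{x\colon x\cdot z\leq|z|^2/2,~\forall z\in\Lambda\}$ is reduced with respect to $\Lambda^\star$.
\item Let two reduced polytopes of equal width lie in orthogonal subspaces and contain the origin in their relative interiors. Then their convex hull is reduced with respect to the direct sum of the two lattices.
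\end{enumerate}
\end{lemma}

By a theorem of Lov\'asz \cite{lovasz} (see \cite{averkov} for a proof), every hollow convex body lies in an inclusion-maximal closed convex set without interior lattice points. Such a set has at most $2^d$ facets and is the sum of a polytope and a linear space. A hollow polytope is inclusion-maximal if and only if the relative interior of each facet contains a lattice point.

All our statements are invariant under applying a linear isomorphism to both the body and the lattice, so it suffices to construct examples for one lattice of our choice. To keep the examples origin-symmetric, we translate the lattice rather than the body. If $\Sigma$ is a coset of $\Lambda$, we call $C$ \emph{$\Sigma$-hollow} if $\inter C\cap\Sigma=\emptyset$.

\subsection{The Shorter Leech Lattice}

Let $\Gamma=\Gamma^\star\subset\RR^{23}$ be the \emph{shorter Leech lattice}, the unimodular lattice of rank $23$ whose shortest non-zero vectors have squared length $3$ \cite{conwaysloane}. Its \emph{shadow}
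\[
\Sigma_0=\{x\in\RR^{23}\colon 2\,x\cdot z\equiv|z|^2 \bmod 2,~\forall z\in\Gamma\}
\]
is an origin-symmetric coset of $\Gamma$, whose vectors have the squared lengths $\tfrac{15}4,\tfrac{23}4,\tfrac{31}4,\dots$. We need the three shells
\[
W=\{y\in\Gamma\colon|y|^2=3\},\quad X=\{x\in\Sigma_0\colon|x|^2=\tfrac{15}4\},\quad P=\{q\in\Sigma_0\colon|q|^2=\tfrac{23}4\}.
\]
Their sizes can be read off from the theta series of $\Gamma$ and $\Sigma_0$ (see \cite{conwaysloane,rainssloane} and \cite[A004537 and A029754]{oeis}):
\begin{equation}
\label{eq:sizes}
|W|=4600,\qquad |X|=94208,\qquad |P|=8294400,\qquad\text{so that}\quad |X|+|P|=2^{23}.
\end{equation}
Every shell of $\Gamma$ and of $\Sigma_0$ is a \emph{spherical $7$-design} \cite[Theorem A]{pache}. This means that each polynomial of degree at most $7$ has the same mean on the shell as on the sphere containing it. In particular, for every symmetric matrix $H$,
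\begin{equation}
\label{eq:design}
\sum_{y\in W}yy^T=600\,I\qquad\text{and}\qquad\sum_{y\in W}(y^THy)\,yy^T=144\,H+72\tr(H)\,I.
\end{equation}
No other property of $\Gamma$ will be used.

\section{The construction in dimension 23}
\label{sec:leech}

\subsection{Two Hollow Polytopes}

Let $z\in\Gamma\setminus\{0\}$. Expanding $|p-z|^2\geq\tfrac{15}4$ for $p\in X\cup P$, and using $|z|^2\geq 3$, we obtain
\begin{equation}
\label{eq:products}
x\cdot z\leq\tfrac12|z|^2\quad(x\in X),\qquad q\cdot z\leq\tfrac12|z|^2+1\leq\tfrac56|z|^2\quad(q\in P).
\end{equation}
We consider the origin-symmetric polytopes
\begin{align*}
L_0&=\tfrac{69}{20}\,(V_\Gamma)^\star=\tfrac{69}{10}\conv\big\{z/|z|^2\colon z\in\Gamma\setminus\{0\}\big\},\\
K_0&=\big\{x\in\RR^{23}\colon p\cdot x\leq|p|^2,~\forall p\in X\cup P\big\}.
\end{align*}

\begin{proposition}
\label{prop:hollow}
The polytope $K_0$ is $\Sigma_0$-hollow. It has $2^{23}$ facets, each with a point of $\Sigma_0$ in its relative interior. The polytope $L_0$ is reduced of width $\tfrac{69}5$, and $L_0\subsetneq K_0$.
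\end{proposition}

\begin{proof}
Let $p,p'\in X\cup P$ be distinct. From $|p-p'|^2\geq3$ we get $2p\cdot p'\leq|p|^2+|p'|^2-3<2|p|^2$. So each point of $X\cup P$ satisfies its own inequality with equality and all others strictly. This proves the claim on the facets.

For the hollowness we use a parity argument. If $p-p'\in2\Gamma$, then $(p+p')/2$ is a point of $\Sigma_0$ of squared length at most $\tfrac{23}4-3<\tfrac{15}4$, which is impossible. By \eqref{eq:sizes}, the set $X\cup P$ therefore represents all $2^{23}$ classes of $\Sigma_0$ modulo $2\Gamma$. Suppose that $\inter K_0$ meets $\Sigma_0$, and let $x$ be a shortest vector in the intersection. Then $x\notin X\cup P$, so $|x|^2>\tfrac{23}4$. Choose $p\in X\cup P$ congruent to $x$. Then $(x+p)/2$ is a shorter vector in $\inter K_0\cap\Sigma_0$, a contradiction.

The polytope $L_0$ is reduced by Lemma \ref{lemma:cf} (4). Since it contains $\pm\tfrac{69}{10}z/|z|^2$, we have $\wdt(L_0;z)\geq\tfrac{69}5$ for all $z\in\Gamma\setminus\{0\}$. For $y\in W$ equality holds, because $y\cdot z\leq|z|^2$ for all such $z$. Finally, \eqref{eq:products} gives $h(L_0;q)\leq\tfrac{23}4$ for $q\in P$ and $h(L_0;x)\leq\tfrac{69}{20}<\tfrac{15}4$ for $x\in X$. Hence $L_0\subseteq K_0$ and $X\cap L_0=\emptyset$.
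\end{proof}

\subsection{Incidences}

For $y,y'\in W$ with $y'\neq\pm y$ we have $y\cdot y'\in\{0,\pm1\}$, since $|y\pm y'|^2\geq3$. We write $y\sim y'$ if $y\cdot y'=1$. For scalar or vector valued functions on $W$ we put
\[
\langle\varphi,\psi\rangle=\sum_{y\in W}\varphi(y)\cdot\psi(y)\qquad\text{and}\qquad\cN\varphi(y)=\sum_{y'\sim y}\varphi(y').
\]
The operator $\cN$ is self-adjoint, and
\begin{equation}
\label{eq:oddeven}
\begin{aligned}
\sum_{y'\in W}(y\cdot y')\,\varphi(y')&=6\varphi(y)+2\,\cN\varphi(y)&&\text{if $\varphi$ is odd,}\\
\sum_{y'\in W}(y\cdot y')^2\varphi(y')&=18\varphi(y)+2\,\cN\varphi(y)&&\text{if $\varphi$ is even.}
\end{aligned}
\end{equation}

\begin{lemma}
\label{lemma:spectrum}
The operator $\cN$ multiplies constants by $891$, linear forms by $297$ and traceless quadratic forms by $63$. Moreover, $\langle\cN\varphi,\varphi\rangle\geq-9\langle\varphi,\varphi\rangle$ for all $\varphi$.
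\end{lemma}

\begin{proof}
By \eqref{eq:design}, the relevant left-hand side of \eqref{eq:oddeven} equals $1800\varphi$, $600\varphi$ and $144\varphi$ in the three cases. This gives the first claim. The kernel $(y\cdot y')^2+y\cdot y'$ is positive semidefinite, so
\[
0\leq12\langle\varphi,\varphi\rangle+6\sum_{y\in W}\varphi(y)\cdot\varphi(-y)+2\langle\cN\varphi,\varphi\rangle\leq18\langle\varphi,\varphi\rangle+2\langle\cN\varphi,\varphi\rangle.\qedhere
\]
\end{proof}

For $y\in W$ and $q\in P$, the definition of the shadow and \eqref{eq:products} give $q\cdot y\in\{\pm\tfrac12,\pm\tfrac32,\pm\tfrac52\}$. We set
\[
G_q=\{y\in W\colon q\cdot y=\tfrac52\}\qquad\text{and}\qquad F_y=\{q\in P\colon q\cdot y=\tfrac52\}.
\]

\begin{lemma}
\label{lemma:simplex}
For $q\in P$, the set $G_q$ consists of $23$ vectors with pairwise inner products $1$, and their sum is $10q$. In particular, $G_q$ is a basis of $\RR^{23}$.
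\end{lemma}

\begin{proof}
The polynomial $(s^2-\tfrac14)(s^2-\tfrac94)$ takes the value $24$ at $s=\pm\tfrac52$. Summing it over $s=q\cdot y$, $y\in W$, and using \eqref{eq:design}, we find
\[
48\,|G_q|=216\,|q|^4-\tfrac52\cdot600\,|q|^2+\tfrac9{16}\cdot4600=1104.
\]
So $|G_q|=23$. The sum $\sigma$ of the vectors in $G_q$ satisfies $|\sigma|^2\leq23\cdot(3+22)=575$, with equality only if all pairwise inner products are $1$. On the other hand, $(\sigma\cdot q)^2/|q|^2=575$. Hence equality holds both here and in the Cauchy--Schwarz inequality, which gives $\sigma=10q$.
\end{proof}

\begin{lemma}
\label{lemma:moments}
The number $f=|F_y|>0$ does not depend on $y\in W$, and $|F_y\cap F_{y'}|=\tfrac2{81}f$ whenever $y\sim y'$. The means of $q$ and of $qq^T$ over $F_y$ are
\[
\tfrac56\,y\qquad\text{and}\qquad\tfrac16\,I+\tfrac{23}{36}\,yy^T.
\]
For $y\sim y'$, their means over $F_y\cap F_{y'}$ are
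\[
\tfrac58\,(y+y')\qquad\text{and}\qquad\tfrac18\,I+\tfrac{11}{32}\,(yy^T+y'y'^T)+\tfrac{13}{32}\,(yy'^T+y'y^T).
\]
\end{lemma}

\begin{proof}
The maps $q\mapsto y-q$ and $q\mapsto y+y'-q$ are bijections
\[
F_y\to\{x\in X\colon x\cdot y=\tfrac12\}\qquad\text{and}\qquad F_y\cap F_{y'}\to\{x\in X\colon x\cdot y=x\cdot y'=\tfrac32\}.
\]
For $x\in X$ put $s=x\cdot y$ and $s'=x\cdot y'$. By \eqref{eq:products} we have $s,s'\in\{\pm\tfrac12,\pm\tfrac32\}$ and $|s-s'|\leq2$. So the indicator functions of the two images in $X$ are
\[
(s+\tfrac12)(\tfrac94-s^2)/2\qquad\text{and}\qquad(s+\tfrac32)(s^2-\tfrac14)(s'^2-\tfrac14)/24.
\]
These have degree at most $5$. Since $X$ is a $7$-design, the moments of order at most $2$ of the two images are given by integrals over the sphere. It follows that the cardinalities do not depend on the choice of $y$ and $y'$. Counting the pairs $(q,y')$ with $q\in F_y$ and $y'\in G_q\setminus\{y\}$ gives $22f=891\,|F_y\cap F_{y'}|$.

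It also follows that the first and second moments are invariant under all orthogonal maps that fix $U$ pointwise, where $U=\spann\{y\}$ or $U=\spann\{y,y'\}$, respectively. Let $\Pi$ be the orthogonal projection onto $U$. The vector $c=\Pi q$ is the same for all $q$ under consideration. By the invariance, the mean of $q$ is $c$ and the mean of $qq^T$ is $cc^T+\beta(I-\Pi)$, where $\beta=(\tfrac{23}4-|c|^2)/(23-\dim U)$. In the first case, $c=\tfrac56y$, $\beta=\tfrac16$ and $\Pi=\tfrac13yy^T$. In the second case, $c=\tfrac58(y+y')$, $\beta=\tfrac18$ and $\Pi=\tfrac18(3yy^T+3y'y'^T-yy'^T-y'y^T)$.
\end{proof}

For a function $\varphi$ on $W$, let $\overline\varphi(q)$ denote its mean over $G_q$.

\begin{lemma}
\label{lemma:injective}
The map $\varphi\mapsto\overline\varphi$ is injective.
\end{lemma}

\begin{proof}
By the three preceding lemmas,
\[
23^2\sum_{q\in P}|\overline\varphi(q)|^2=f\big(\langle\varphi,\varphi\rangle+\tfrac2{81}\langle\cN\varphi,\varphi\rangle\big)\geq\tfrac79f\langle\varphi,\varphi\rangle.\qedhere
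\]
\end{proof}

\subsection{The Second-Order Inequality}

By Lemma \ref{lemma:simplex}, each $q\in P$ is the centroid of the facet $\conv(\tfrac{23}{10}G_q)$ of $L_0$. Suppose that we move each vertex $\tfrac{23}{10}y$, $y\in W$, with velocity $u(y)$. The hypotheses of the next proposition say that, to first order, the widths in the directions of $W$ do not change and each $q$ stays on its facet. Such motions exist, for instance the rotations. The conclusion will imply that all of them lose width to second order.

\begin{proposition}
\label{prop:key}
Let $u\colon W\to\RR^{23}$ be a non-zero map such that
\begin{equation}
\label{eq:hyp}
y\cdot u(y)=y\cdot u(-y)\quad\text{for all }y\in W,\qquad q\cdot\overline u(q)=0\quad\text{for all }q\in P.
\end{equation}
Then
\[
Q(u):=\sum_{q\in P}\ \sum_{y,y'\in G_q}\big(q\cdot u(y)\big)\big(y\cdot u(y')\big)<0.
\]
\end{proposition}

\begin{proof}
We put
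\[
\rho(y)=y\cdot u(y),\qquad g(y)=\rho(y)\,y,\qquad r=\langle\rho,\rho\rangle=\langle u,g\rangle,\qquad\cS u(y)=\sum_{y'\sim y}\big(y\cdot u(y')\big)\,y'.
\]
By \eqref{eq:hyp}, $\rho$ is odd and $g$ is even. The operator $\cS$ is self-adjoint.

Fix $y\in W$. We sum the equations $qq^T\sum_{y'\in G_q}u(y')=0$ over $q\in F_y$, insert the second moments from Lemma \ref{lemma:moments} and multiply by $1296/f$. The result is the identity
\begin{equation}
\label{eq:master}
216\,u+4\,\cN u+13\,\cS u+11\,\cN g+\big(828\,\rho+11\,y\cdot\cN u+13\,\cN\rho\big)\,y=0,
\end{equation}
in which all functions are evaluated at $y$. Note that $y\cdot\cS u=y\cdot\cN u$ and $y\cdot\cN g=\cN\rho$. Taking the inner product of \eqref{eq:master} with $y$ and dividing by $50$, we therefore get
\begin{equation}
\label{eq:radial}
54\,\rho+y\cdot\cN u+\cN\rho=0.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{$\rho$ is the restriction of a linear form.}

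For $s\in\RR^{23}$, the map $u_s(y)=(s\cdot y)y-\tfrac{25}{23}s$ satisfies \eqref{eq:hyp} by Lemma \ref{lemma:simplex}, and $y\cdot u_s(y)=\tfrac{44}{23}\,s\cdot y$. Subtracting a suitable $u_s$, we may assume within this step that $\sum_{y}\rho(y)y=0$, and we have to show that $r=0$.

Now \eqref{eq:oddeven} gives $\cN\rho=-3\rho$, and \eqref{eq:radial} gives $y\cdot\cN u=-51\rho$. So \eqref{eq:master} becomes
\begin{equation}
\label{eq:master2}
216\,u+4\,\cN u+13\,\cS u+228\,g+11\,\cN g=0.
\end{equation}
We test this equation against
\[
e(y)=\sum_{z\in W}\rho(z)(z\cdot y)^2z=18\,g(y)+2\,\cN g(y).
\]
The second expression shows that $y\cdot e(y)=54\rho(y)+2\,\cN\rho(y)=48\rho(y)$, and hence
\[
\langle g,e\rangle=48r,\qquad\langle u,e\rangle=18r+2\langle\cN u,g\rangle=-84r.
\]
The first expression shows that the coordinates of $e$ are traceless quadratic forms, so $\cN e=63e$. To compute $\cS e$, fix $y$ and let $H=\sum_z\rho(z)(z\cdot y)zz^T$. This matrix is traceless, $y'^THy'=y\cdot e(y')$ and $Hy=e(y)$. By \eqref{eq:design} and \eqref{eq:oddeven},
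\[
144\,e(y)=\sum_{y'\in W}(y\cdot y')\big(y\cdot e(y')\big)y'=6\cdot48\,g(y)+2\,\cS e(y).
\]
Thus $\cS e=72e-144g$. The inner product of \eqref{eq:master2} with $e$ is now
\begin{align*}
0&=(216+4\cdot63+13\cdot72)\langle u,e\rangle-13\cdot144\,r+(228+11\cdot63)\langle g,e\rangle\\
&=(-117936-1872+44208)\,r=-75600\,r,
\end{align*}
as desired.

\medskip\noindent\textbf{Step 2:} \emph{The sign of $Q(u)$.}

We return to the original map $u$. Since $\rho$ is linear, we have $\cN\rho=297\rho$. So \eqref{eq:radial} gives $y\cdot\cN u=-351\rho$, and $\langle\cN g,u\rangle=\langle g,\cN u\rangle=-351r$. The inner product of \eqref{eq:master} with $u$ yields
\[
13\langle\cS u,u\rangle=-216\langle u,u\rangle-4\langle\cN u,u\rangle+3033\,r.
\]
On the other hand, the first moments in Lemma \ref{lemma:moments} give
\[
\frac{Q(u)}f=\frac56\,r+\frac2{81}\cdot\frac58\big(\langle g,\cN u\rangle+\langle\cS u,u\rangle\big)=\frac5{324}\big(\langle\cS u,u\rangle-297\,r\big).
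\]
Combining the two identities with Lemma \ref{lemma:spectrum}, we arrive at
\[
-\frac{13\cdot324}{5f}\,Q(u)=216\langle u,u\rangle+4\langle\cN u,u\rangle+828\,r\geq180\langle u,u\rangle>0.\qedhere
\]
\end{proof}

\section{Local maxima in all higher dimensions}
\label{sec:sums}

\subsection{Free Sums}
\label{ssec:free}

As in \cite{cs}, we raise the dimension by taking free sums. Let $d$ and $m$ be as in Theorem \ref{thm:main}. We write $\RR^d=E_1\oplus\dots\oplus E_\ell$ as an orthogonal sum of $m$ spaces of dimension $23$ and $d-23m$ lines. Each \emph{block} $E_i$ carries data $\Gamma_i,\Sigma_i,W_i,P_i,L_i,K_i,w_i$. For a $23$-dimensional block, these are copies of $\Gamma,\Sigma_0,W,P,L_0,K_0$ and the number $w_i=\tfrac{69}5$. For a line we put $\alpha=\sqrt{5/3}$ and
\begin{gather*}
\Gamma_i=\alpha\ZZ,\qquad\Sigma_i=\alpha(\ZZ+\tfrac12),\qquad W_i=\{\pm1/\alpha\},\qquad P_i=\{\pm\alpha/2\},\\
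L_i=K_i=\conv P_i,\qquad w_i=1.
\end{gather*}
The scaling is chosen so that both kinds of blocks obey the same formulas. We call $y\in W_i$ and $p\in P_i$ \emph{incident} if $p\cdot y=\tfrac56|y|^2$, and define $G_p\subseteq W_i$, $F_y\subseteq P_i$ and $\overline\varphi$ as before. In every block, $W_i\subset\Gamma_i^\star$, the set $G_p$ is a basis of $E_i$, the set $F_y$ spans $E_i$, the map $\varphi\mapsto\overline\varphi$ is injective, and
\begin{equation}
\label{eq:block}
|p|^2=\frac{5w_i}{12},\qquad\frac1{|F_y|}\sum_{p\in F_y}p=\frac56\,y,\qquad\frac1{|G_p|}\sum_{y\in G_p}\frac y{|y|^2}=\frac{2p}{w_i}.
\end{equation}
Let $w=\sum_iw_i=d-\tfrac{46}5m$ and $\theta_i=w_i/w$. We define
\[
\Lambda=\bigoplus_i\Gamma_i,\qquad\Sigma=\sum_i\Sigma_i,\qquad L=\conv\bigcup_i\theta_i^{-1}L_i,\qquad K=\conv\bigcup_i\theta_i^{-1}K_i.
\]

\begin{lemma}
\label{lemma:sum}
The polytope $K$ is inclusion-maximal $\Sigma$-hollow and has $2^d$ facets. The polytope $L$ is reduced, $\wdt_\Lambda(L)\geq w$, and $L\subsetneq K$.
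\end{lemma}

\begin{proof}
The gauge function of $K$ at $x=\sum_ix_i$, $x_i\in E_i$, is $\sum_i\theta_i\|x_i\|_{K_i}$. By Proposition \ref{prop:hollow} it is at least $1$ on $\Sigma$, so $K$ is $\Sigma$-hollow. The facets of $K$ are the sets $\conv\bigcup_i\theta_i^{-1}\Phi_i$, where $\Phi_i$ is a facet of $K_i$. There are $2^d$ of them. If $p_i\in\Sigma_i\cap\relint\Phi_i$, then $\sum_ip_i\in\Sigma$ lies in the relative interior of this facet.

Each $\theta_i^{-1}L_i$ is reduced of width $w$, so $L$ is reduced by Lemma \ref{lemma:cf} (5). A non-zero $z\in\Lambda^\star$ has a non-zero component $z_i\in\Gamma_i^\star$, and $\wdt(L;z)\geq\wdt(\theta_i^{-1}L_i;z_i)\geq w$. Finally, $L$ and $K$ have different intersections with a $23$-dimensional block.
\end{proof}

For the rest of this section we change notation and write $W=\bigcup_iW_i$ and $P=\sum_iP_i$. The components of $q\in P$ are $q_i\in P_i$, and $G_q=\bigcup_iG_{q_i}$ is a basis of $\RR^d$. We put
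\[
a_y=\frac{w}{2}\,\frac y{|y|^2}\in L\quad(y\in W),\qquad R=\frac{5w}{12}.
\]
Then $|q|^2=R$ for $q\in P$, and $q\cdot a_y=R$ for $y\in G_q$.

The Lagrange multipliers of our problem are conveniently described by a random pair $(q,y)$. Choose $q\in P$ uniformly, choose independently an index $i$ with probability $\theta_i$, and then choose $y\in G_{q_i}$ uniformly. The distribution of $y$ is uniform on each $W_i$. Given $y\in W_i$, the components of $q$ are independent, $q_i$ is uniform on $F_y$, and $q_j$ is uniform on $P_j$ for $j\neq i$. So \eqref{eq:block} gives
\begin{equation}
\label{eq:equilibrium}
\EE[a_y\mid q]=q\qquad\text{and}\qquad\EE[q\mid y]=\tfrac56\,y.
\end{equation}

For $\ell>1$, the summands of $L$ can be translated against each other at no cost, so the second-order condition is degenerate. We deal with this by showing that \eqref{eq:equilibrium} survives such translations exactly. Let
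\[
T=\Big\{t=(t_1,\dots,t_\ell)\in(\RR^d)^\ell\colon\sum_i\theta_it_i=0\Big\},\qquad a_y(t)=a_y+t_i\quad(y\in W_i).
\]

\begin{lemma}
\label{lemma:family}
There are vectors $n_q(t)\in\RR^d$, for $q\in P$ and $t\in T$, which depend continuously on $t$ and satisfy $n_q(0)=q$ as well as
\[
n_q(t)\cdot(a_y(t)-q)=0\quad(y\in G_q),\qquad\EE[a_y(t)\mid q]=q,\qquad\EE[n_q(t)\mid y]=\tfrac56\,y.
\]
\end{lemma}

\begin{proof}
The second identity follows from \eqref{eq:equilibrium} and the definition of $T$. Let $H$ be the $\ell\times\ell$ matrix with entries $\delta_{ij}+t_i\cdot q_j/R$. Let $c_j$ be the determinant of the matrix obtained from $H$ by replacing the $j$th column by the all-ones vector, and put $n_q(t)=\sum_jc_jq_j$. For $y\in G_{q_i}$, Cramer's rule gives
\[
n_q(t)\cdot a_y(t)=Rc_i+\sum_j(t_i\cdot q_j)c_j=R\det H.
\]
Since $q$ is a convex combination of the points $a_y(t)$, $y\in G_q$, the first identity follows.

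Now condition on $y\in W_i$. The number $c_j$ does not depend on $q_j$, so $\EE[c_jq_j\mid y]=\EE[c_j\mid y]\,\EE[q_j\mid y]$. This vanishes for $j\neq i$. The columns of $H$ with index $j\neq i$ are independent, and their means are the corresponding standard basis vectors. By multilinearity, $\EE[c_i\mid y]=1$, and the third identity follows.
\end{proof}

\subsection{Infinitesimal Motions}

The next proposition says that the translations in $T$ are the only infinitesimal motions that are not obstructed at second order. The map $u$ moves the points $a_y$, and $\nu$ tilts the supporting hyperplanes at the points $q$.

\begin{proposition}
\label{prop:flex}
Let $u\colon W\to\RR^d$ and $\nu\colon P\to\RR^d$ satisfy
\begin{equation}
\label{eq:flex}
y\cdot u(y)=y\cdot u(-y),\qquad\nu(q)\cdot q=0,\qquad q\cdot u(y)+\nu(q)\cdot a_y=0
\end{equation}
for all $q\in P$ and $y\in G_q$. If $\EE[\nu(q)\cdot u(y)]\leq0$, then there is $t\in T$ such that $u(y)=t_i$ for all $i$ and all $y\in W_i$.
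\end{proposition}

\begin{proof}
We have $\EE[u(y)\mid q]=\sum_i\theta_i\overline u(q_i)$. Taking the conditional expectation of the last equation in \eqref{eq:flex} gives
\begin{equation}
\label{eq:contact}
q\cdot\sum_i\theta_i\,\overline u(q_i)=0\qquad\text{for all }q\in P.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{Decomposition of $u$.}

Fix $i\neq j$. We multiply \eqref{eq:contact} by the vector $q_j$ and average over all components of $q$ except $q_i$. Since $P_j$ is origin-symmetric and the mean of $q_jq_j^T$ is a positive multiple of the projection onto $E_j$, the $i$th summand contributes a positive multiple of the $E_j$-component of $\overline u(q_i)$. All other summands contribute affine functions of $q_i$. So the $E_j$-component of $\overline u$ is affine on $P_i$. By \eqref{eq:block} and the injectivity of $\varphi\mapsto\overline\varphi$, the $E_j$-component of $u$ is affine on $W_i$. Hence we can write
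\[
u(y)=Ma_y+t_i+b(y)\qquad(y\in W_i),
\]
where $M$ is a linear map with $ME_i\subseteq E_i^\perp$ and $b(W_i)\subset E_i$ for all $i$. The $E_i$-component of $t_i$ can be chosen freely, at the cost of changing $b$, and we choose these components so that $t\in T$.

The map $b$ inherits the first condition in \eqref{eq:flex}, so $y\cdot b(y)$ has mean zero on $W_i$. By \eqref{eq:block}, $q_i\cdot\overline b(q_i)$ then has mean zero on $P_i$. Equation \eqref{eq:contact} now reads
\[
q\cdot Mq+\sum_i\theta_i\,q_i\cdot\overline b(q_i)=0.
\]
Averaging over all components except $q_i$ shows that
\begin{equation}
\label{eq:b}
q_i\cdot\overline b(q_i)=0\qquad\text{for all }q_i\in P_i.
\end{equation}
Thus $q\cdot Mq=0$ on $P$. Multiplying this by $q_iq_j^T$ for $i\neq j$ and averaging shows that $M$ is skew-symmetric. By \eqref{eq:b}, $b$ vanishes on the one-dimensional blocks and satisfies \eqref{eq:hyp} on the others.

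\medskip\noindent\textbf{Step 2:} \emph{The second-order term.}

Since $G_q$ is a basis, the last equation in \eqref{eq:flex} determines $\nu$. Its solution is
\[
\nu(q)=Mq-\frac1R\sum_i(q\cdot t_i)\,q_i+\sum_i\nu_i(q_i),\qquad\text{where}\quad\nu_i(q_i)=-\frac3w\sum_{y\in G_{q_i}}\big(q_i\cdot b(y)\big)\,y.
\]
Indeed, for $y\in G_{q_i}$ in a $23$-dimensional block we have $a_y=\tfrac w6y$, so Lemma \ref{lemma:simplex} and \eqref{eq:b} give $\nu_i(q_i)\cdot a_y=-q_i\cdot b(y)$.

We take the inner product of $\nu(q)$ with $\EE[u(y)\mid q]=Mq+\sum_i\theta_i\overline b(q_i)$ and average over $q$. The terms $Mq\cdot\overline b(q_i)$ and $Mq\cdot\nu_i(q_i)$ have mean zero, because the $E_i$-component of $Mq$ has mean zero and is independent of $q_i$. The terms $(q\cdot t_i)(q_i\cdot Mq)$ are odd in $q$, and the terms $(q\cdot t_i)(q_i\cdot\overline b(q_i))$ vanish by \eqref{eq:b}. As different blocks are orthogonal, what remains is
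\[
\EE[\nu(q)\cdot u(y)]=\EE|Mq|^2+\sum_i\theta_i\,\EE[\nu_i(q_i)\cdot\overline b(q_i)]=\EE|Mq|^2-\sum_{\dim E_i=23}\frac{3\,\theta_i\,Q(b|_{W_i})}{23\,w\,|P_i|}.
\]
By Proposition \ref{prop:key}, this is positive unless $M=0$ and $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lemma:sum}, it remains to show that every $\Sigma$-hollow convex body $C\supseteq L$ has width $w$ and is a local maximum among $\Sigma$-hollow convex bodies.

\medskip\noindent\textbf{Step 1:} \emph{Normals and maximizers of $C$.}

Let $q\in P$. Since $q\notin\inter C$, there is a unit vector $n$ with $n\cdot(x-q)\leq0$ on $C$. The point $q$ is a convex combination, with positive coefficients, of the basis $\{a_y\colon y\in G_q\}\subset C$. So $n\cdot a_y=n\cdot q$ for all $y\in G_q$, and $n$ is parallel to $q$. As $0\in C$, the only possibility is $n=q/|q|$. In particular, $q\cdot x\leq R$ on $C$.

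For $y\in W$ and $x\in C$, equation \eqref{eq:equilibrium} now gives $\tfrac56\,y\cdot x=\EE[q\cdot x\mid y]\leq R$, that is, $y\cdot x\leq w/2$. Equality forces $q\cdot(x-a_y)=0$ for all $q$ with $y\in G_q$, and these vectors $q$ span $\RR^d$. Thus $a_y$ is the unique maximizer of $y$ on $C$. In particular $\wdt(C;y)=w$, and so $\wdt_\Lambda(C)=w$.

\medskip\noindent\textbf{Step 2:} \emph{An exact identity for nearby bodies.}

Towards a contradiction, consider a sequence of $\Sigma$-hollow convex bodies $C'$ with $\wdt_\Lambda(C')>w$ that converges to $C$. All objects in this step depend on $C'$. Let $x_y$ be a maximizer of $y\in W$ on $C'$, and for $q\in P$ let $n'_q$ be a unit vector with $n'_q\cdot(x-q)\leq0$ on $C'$. By compactness and the uniqueness statements of Step 1, $x_y\to a_y$ and $n'_q\to q/|q|$.

Let $\xi_i$ be the mean of $x_y$ over $y\in W_i$, and define $t\in T$ by $t_i=\xi_i-\sum_j\theta_j\xi_j$. Then $t\to0$. The map $u(y)=x_y-a_y(t)$ tends to $0$ and has the same mean on every $W_i$. Far enough along the sequence, we can rescale $n'_q$ by a positive factor so that $\nu(q)=n'_q-n_q(t)$ is orthogonal to $q$. Then $\nu\to0$ as well. For $q\in P$ and $y\in G_q$, Lemma \ref{lemma:family} gives
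\begin{align}
\gamma(q,y)&:=n'_q\cdot(x_y-q)=n_q(t)\cdot u(y)+\nu(q)\cdot(a_y(t)-q)+\nu(q)\cdot u(y)\leq0,\label{eq:gamma}\\
\eta(y)&:=\wdt(C';y)-w=y\cdot u(y)-y\cdot u(-y)>0.\label{eq:eta}
\end{align}
By the same lemma, the first two summands in \eqref{eq:gamma} have expectations $\tfrac56\EE[y\cdot u(y)]=\tfrac5{12}\EE\eta$ and $0$. Therefore
\begin{equation}
\label{eq:exact}
\EE|\gamma|+\tfrac5{12}\,\EE|\eta|=-\EE[\nu(q)\cdot u(y)].
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{Passing to the limit.}

Let $\varepsilon$ be the Euclidean norm of the pair $(u,\nu)$. It is positive by \eqref{eq:eta}, and it tends to $0$. Along a subsequence, $(u,\nu)/\varepsilon$ converges to a non-zero pair $(u_0,\nu_0)$. By \eqref{eq:exact}, all values of $\gamma$ and $\eta$ are $O(\varepsilon^2)$. Dividing \eqref{eq:gamma} and \eqref{eq:eta} by $\varepsilon$, we see that $(u_0,\nu_0)$ satisfies \eqref{eq:flex}. Dividing \eqref{eq:exact} by $\varepsilon^2$, we see that $\EE[\nu_0(q)\cdot u_0(y)]\leq0$.

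By Proposition \ref{prop:flex}, $u_0$ takes a constant value $\tau_i$ on each $W_i$, and $\sum_i\theta_i\tau_i=0$. Since $u_0$ has the same mean on every $W_i$, it follows that $u_0=0$. Then \eqref{eq:flex} gives $\nu_0=0$, because $G_q$ is a basis. This contradiction finishes the proof.
\end{proof}

\section{Polytopes with few vertices and planar bodies}
\label{sec:positive}

Both parts of Theorem \ref{thm:positive} rest on the following observation.

\begin{lemma}
\label{lemma:escape}
Let $C$ be a convex body and let $N$ be a linearly independent set of vectors. Suppose that each lattice point of $C$ maximizes some $n\in N$ on $C$. Then there are hollow homothetic copies of $C$ of larger width arbitrarily close to $C$.
\end{lemma}

\begin{proof}
Choose $t$ with $n\cdot t=-1$ for all $n\in N$. For small $\varepsilon>0$, the body $C+\varepsilon t$ contains no lattice point at all. The same is then true for its dilates by factors slightly larger than $1$.
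\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
For (1), let $C$ be a local maximum that is not reduced. By Lemma \ref{lemma:cf} (2), it has a vertex $v$ that is not the unique maximizer of any width direction. Let $S$ be the convex hull of the other vertices. As in the proof of \cite[Theorem 1.2]{cf}, we replace $v$ by a nearby point $v'\in\inter C$. By Lemma \ref{lemma:cf} (1), the polytope $C'=\conv(S\cup\{v'\})$ has the same width as $C$, so it is again a local maximum. Since $C'\setminus S\subset\inter C$, all lattice points of $C'$ lie in $S$. We obtain a contradiction by showing that Lemma \ref{lemma:escape} applies to $C'$.

If $\dim S<d$, then $S$ lies in a supporting hyperplane of $C'$, and we are done. Otherwise $S$ is a $d$-simplex. Let $\lambda_0,\dots,\lambda_d$ be its barycentric coordinates and let $J=\{j\colon\lambda_j(v)\geq0\}$. As $v\notin S$, we have $|J|\leq d$, so the gradients of the functions $\lambda_j$, $j\in J$, are linearly independent. These functions are non-negative on $C\supseteq C'$. Suppose that $p\in S$ satisfies $\lambda_j(p)>0$ for all $j\in J$. Then all barycentric coordinates of $p+\delta(p-v)$ are positive for small $\delta>0$. So $p$ lies strictly between $v$ and a point of $\inter S$, and $p\in\inter C$. Since $C$ is hollow, each lattice point of $C'$ is therefore a zero of some $\lambda_j$, $j\in J$, as required.

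For (2), let $C_1$ be a local maximum and let $C_0\subsetneq C_1$ have the same width. For small $\varepsilon>0$, the body $C=(1-\varepsilon)C_1+\varepsilon C_0$ satisfies $C_0\subseteq C\subsetneq C_1$ and is again a local maximum. By Lov\'asz' theorem, $C\subsetneq M$, where $M$ is a strip, a triangle or a quadrilateral without interior lattice points. For each width direction $y$ of $C$ we choose a point $x_y\in M$ close to $C$ with $y\cdot x_y\geq h(C;y)$, as follows.
\begin{itemize}
\item If $h(C;y)<h(M;y)$, we choose $x_y\in\inter M$.
\item If the face of $M$ on which $y$ is maximal contains a vertex of $M$ that belongs to $C$, we let $x_y$ be such a vertex.
\item In the remaining case, that face is an edge which meets $C$ but has no endpoint in $C$. We choose a non-lattice point $x_y$ in its relative interior.
\end{itemize}
Let $C'$ be the convex hull of the points $x_y$ and a convex body in $\inter C$ close to $C$. By Lemma \ref{lemma:cf} (1), the width of $C'$ is at least that of $C$, so $C'$ is again a local maximum.

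Width directions are primitive, so each edge $F$ of $M$ arises at most once in the third case. Hence $C'\cap F$ is either a single non-lattice point or the convex hull of a set of vertices of $M$ that belong to $C$. If $M$ is a strip, then $C'$ contains no lattice point. Otherwise $M$ has a vertex $v\notin C$, and every lattice point of $C'$ lies on an edge of $M$ that does not contain $v$. There is either one such edge or there are two adjacent ones. In all cases Lemma \ref{lemma:escape} applies to $C'$, a contradiction.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:positive} leave the dimensions $3\leq d\leq22$ undecided.

\begin{question}
What is the smallest dimension in which the width has a non-reduced local maximum on the class of hollow convex bodies?
\end{question}

\section{Width and diameter directions}
\label{sec:dimension}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
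We start with (1). By \cite[Theorem 3.2]{cf}, a reduced body whose width directions span a $k$-dimensional space is a polytope with at most $2^{k+1}-2$ vertices. As observed there, this gives $d\leq2^{k+1}-3$.

Conversely, let $k\leq d\leq2^{k+1}-3$. By \cite[Theorem 1.4]{cf}, there is a polytope $B\subset\RR^k$ with $2^{k+1}-2$ vertices that is reduced with respect to $\ZZ^k$. By the bound just quoted, its width directions span $\RR^k$. Since $B$ has at least $d+1$ vertices, we can assign a vector $h_v\in\RR^{d-k}$ to each vertex $v$ so that the points $(v,h_v)$ affinely span $\RR^d$. For $s>0$, let $B_s$ be the convex hull of the points $(v,sh_v)$, and let $\delta>0$ be the radius of a ball in $B_1$. For $(y,y')\in\ZZ^k\times\ZZ^{d-k}$ with $y'\neq0$ we have
\[
\wdt(B_s;(y,y'))=\wdt(B_1;(y,sy'))\geq2\delta s,
\]
whereas $\wdt(B_s;(y,0))=\wdt(B;y)$. So for large $s$, the width directions of $B_s$ with respect to $\ZZ^d$ are exactly the vectors $(y,0)$, where $y$ is a width direction of $B$. If $v$ is the unique maximizer of $y$ on $B$, then $(v,sh_v)$ is the unique maximizer of $(y,0)$ on $B_s$. By Lemma \ref{lemma:cf} (2), $B_s$ is reduced.

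For (2), let $C$ be complete with $\diam_\Lambda(C)=1$, so that the origin is the only interior lattice point of $C-C$. Let $\Lambda'$ be the intersection of $\Lambda$ with the $k$-dimensional span of the diameter directions. The body $C$ is a polytope \cite[Theorem 1.4]{cf}. Let $F$ be a facet with outer unit normal $n_F$. By Lemma \ref{lemma:cf} (3), there is a diameter direction $v_F=x_F-x'_F$ with $x_F\in\relint F$ and $x'_F\in C$. It lies on the boundary of $C-C$, and $v_F\in\Lambda'\setminus2\Lambda'$. An outer normal of $C-C$ at $v_F$ is also an outer normal of $C$ at $x_F$. Hence $n_F$ is the only outer unit normal of $C-C$ at $v_F$.

Suppose that $v_F\equiv v_G$ modulo $2\Lambda'$. Then $z=(v_F+v_G)/2$ is a lattice point of $C-C$. If $z=0$, then $n_G=-n_F$ by the symmetry of $C-C$. Otherwise $z$ is a boundary point. An outer normal at $z$ is then an outer normal at both $v_F$ and $v_G$, so $n_G=n_F$. Thus the line spanned by $n_F$ depends only on the non-zero class of $v_F$ in $\Lambda'/2\Lambda'$, and there are at most $2^k-1$ such lines. Since the facet normals of a polytope span $\RR^d$, we conclude that $d\leq2^k-1$.

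The converse follows from the construction in \cite{cf}. The Voronoi cell of $A_k^\star$ is complete, it has $2(2^k-1)$ facets, and its diameter directions span $\RR^k$. By \cite[Proposition 3.17]{cf}, a complete origin-symmetric $j$-polytope with more than $2j$ facets can be lifted to a complete origin-symmetric $(j+1)$-polytope with the same number of facets and the same diameter directions. Repeating this step reaches every dimension $d$ with $k\leq d\leq2^k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{averkov}
G.~Averkov, \emph{A proof of Lov\'asz's theorem on maximal lattice-free sets}, Beitr. Algebra Geom. \textbf{54} (2013), 105--109.

\bibitem{acfh}
G.~Averkov, G.~Codenotti, A.~Freyer and K.~Huang, \emph{Exact flatness constant for one-point convex bodies and the discrete isominwidth problem: the planar case}, arXiv:2604.27260 (2026).

\bibitem{acms}
G.~Averkov, G.~Codenotti, A.~Macchia and F.~Santos, \emph{A local maximizer for lattice width of $3$-dimensional hollow bodies}, Discrete Appl. Math. \textbf{298} (2021), 129--142.

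\bibitem{cf}
G.~Codenotti and A.~Freyer, \emph{Lattice reduced and complete convex bodies}, arXiv:2307.09429.

\bibitem{cs}
G.~Codenotti and F.~Santos, \emph{Hollow polytopes of large width}, Proc. Amer. Math. Soc. \textbf{148} (2020), 835--850.

\bibitem{cw}
R.~Connelly and W.~Whiteley, \emph{Second-order rigidity and prestress stability for tensegrity frameworks}, SIAM J. Discrete Math. \textbf{9} (1996), 453--491.

\bibitem{conwaysloane}
J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{linear}
\emph{The flatness and subspace flatness conjectures}, preprint, arXiv:2612.28987 (2026).

\bibitem{hurkens}
C.~A.~J.~Hurkens, \emph{Blowing up convex sets in the plane}, Linear Algebra Appl. \textbf{134} (1990), 121--128.

\bibitem{khinchine}
A.~Ya.~Khinchine, \emph{A quantitative formulation of Kronecker's theory of approximation}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{12} (1948), 113--122.

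\bibitem{liu}
X.~Liu, \emph{A proof of the Codenotti--Santos conjecture on the three-dimensional flatness constant}, arXiv:2612.23622 (2026).

\bibitem{lovasz}
L.~Lov\'asz, \emph{Geometry of numbers and integer programming}, in: Mathematical Programming: Recent Developments and Applications, Kluwer, 1989, 177--201.

\bibitem{msw}
L.~Mayrhofer, J.~Schade and S.~Weltge, \emph{Lattice-free simplices with lattice width $2d-o(d)$}, arXiv:2111.08483.

\bibitem{oeis}
OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, \url{https://oeis.org}.

\bibitem{pache}
C.~Pache, \emph{Shells of selfdual lattices viewed as spherical designs}, Internat. J. Algebra Comput. \textbf{15} (2005), 1085--1127; arXiv:math/0502313.

\bibitem{rainssloane}
E.~M.~Rains and N.~J.~A.~Sloane, \emph{The shadow theory of modular and unimodular lattices}, J. Number Theory \textbf{73} (1998), 359--389.

\bibitem{venkov}
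B.~Venkov, \emph{R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. \textbf{37} (2001), 10--86.

\end{thebibliography}

\end{document}
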